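# Resilient triple systems and three conjectures of Frankl and Wang

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 2-resilient 3-graph with matching number $s\ge2$ has at most $\binom{3s+2}{3}$ edges, and that only the complete 3-graph attains this bound. Frankl and Wang conjectured the bound and proved it for $s=2$. We also settle their two conjectures for higher uniformity. The analogous bound for $(k-1)$-resilient $k$-graphs fails for every large $k$ and every $s$. It holds for $k$-graphs with covering number $ks$ when $s$ is large.

## 1. Introduction

A $k$-graph is a finite family of $k$-sets. We write $\nu(H)$ for the matching number of $H$ and $\tau(H)$ for its covering number. A $k$-graph is *$t$-resilient* if deleting at most $t$ vertices never decreases its matching number. Let $m(k,s)$ be the maximum size of a $(k-1)$-resilient $k$-graph with matching number $s$. The complete $k$-graph on $ks+k-1$ vertices and a theorem of Lovász [L] give
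$$\binom{ks+k-1}{k}\le m(k,s)\le (ks)^k .$$

It is classical that $m(3,1)=10$ [EL, L]. The main theorem of Frankl and Wang [FW] is $m(3,2)=56$. They also proved $m(3,s)\le\frac{73}{6}s^3+50$ for $s\ge3$, and removed the term $50$ for $s\ge21$. To our knowledge these are the best previous results for $k=3$. They made three conjectures.

* **A.** $m(3,s)=\binom{3s+2}{3}$ for every $s$.
* **B.** $m(k,s)=\binom{ks+k-1}{k}$ for fixed $k\ge4$ and all large $s$.
* **C.** For fixed $k$ and all large $s$, a $k$-graph with $\nu=s$ and $\tau=ks$ has at most $\binom{ks+k-1}{k}$ edges.

The Erdős Matching Conjecture is now known for $k=3$ [F2] and for large $s$ [CSW]. It does not directly decide these questions, because here the number of vertices is unrestricted.

Our main result proves Conjecture A and determines the extremal hypergraph.

**Theorem 1.** *Let $H$ be a 2-resilient 3-graph with $\nu(H)=s\ge2$. Then $|H|\le\binom{3s+2}{3}$. Equality holds only if $H$ consists of all triples of a $(3s+2)$-set.*

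The proof uses no earlier result on $m(3,s)$. Next, Conjecture B is false.

**Theorem 2.** *Let $k\ge2^{21}$ and $a=\lfloor k/(8\lceil\log_2k\rceil+9)\rfloor$. For every $s\ge1$,*
$$m(k,s)\ge\Big(\frac{a^2s}{8k}\Big)^k>\binom{ks+k-1}{k}.$$

Thus Lovász's bound determines $m(k,s)^{1/k}$ up to a factor $O(\log^2k)$, uniformly in $s$. For $s=1$ and large $k$, the sharper bound $m(k,1)\ge k^ke^{-50\sqrt{k\log k}}$ was proved in [FWYZ]. Disjoint unions of such examples have size only linear in $s$, so they do not contradict B. We have not optimised the threshold $2^{21}$, and we do not decide B for smaller $k\ge 4$.

**Theorem 3.** *Conjecture C holds for every $k\ge2$.*

We write $P+x$ for $P\cup\{x\}$ and $P-x$ for $P\setminus\{x\}$.

## 2. Proof of Theorem 1

As in [F2] and [FW], we fix a maximum matching and reduce the problem to inequalities involving at most three of its edges. The use of Hall's theorem in §2.4 also follows [FW]. The new ingredients are a switching lemma, the choice of a matching that avoids a pair of maximum codegree, and the weighting in (2).

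### 2.1. A switching lemma

The *codegree* of a pair is the number of edges containing it. Let $d$ be the maximum codegree of $H$.

**Lemma 4.** *Let $M_0$ be a maximum matching and let $P$ be a pair meeting $t$ of its edges. At most $s+t$ vertices $z\notin V(M_0)$ satisfy $P+z\in H$. Moreover, every vertex has degree at most $\frac32s(d+s+1)$.*

*Proof.* Among the maximum matchings avoiding $P$, choose $M_1$ with $|M_0\cap M_1|$ largest. Every $T\in M_0$ meets $V(M_1)$. If $T\cap P=\emptyset$, then $|T\cap V(M_1)|\ge2$, since otherwise $T$ could replace the unique edge of $M_1$ that it meets. Hence
$$|V(M_1)\setminus V(M_0)|=|V(M_0)\setminus V(M_1)|\le s+t.$$
Every $z$ with $P+z\in H$ lies in $V(M_1)$. This proves the first claim.

Given a vertex $x$, choose $M_0$ avoiding $x$. For each $y\in V(M_0)$, count the edges $xyz$, counting twice those with $z\notin V(M_0)$. Each $y$ contributes at most $d+s+1$, and every edge through $x$ is counted exactly twice in total. ∎

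### 2.2. Set-up

Fix a pair $uv$ of codegree $d$ and a maximum matching $M$ avoiding $u$ and $v$. Call the edges of $M$ *blocks*. Let $R$ be their union and $U$ the set of all other vertices. Every edge meets $R$. In particular, $N=\{x:uvx\in H\}$ is a subset of $R$, and $d=|N|\le3s$. We repeatedly use the following consequence of maximality.

$(*)$ *The union of $U$ and any $j$ blocks contains no $j+1$ disjoint edges.*

For a pair $P\subset R$, put $A(P)=\{z\in U:P+z\in H\}$ and $a(P)=|A(P)|$. For $x\in R$, let $G_x$ be the graph of pairs $g\subset U$ with $g+x\in H$. For distinct vertices $x,x'$ of a block $X$, $(*)$ gives:
$$\text{every edge of }G_x\text{ contains }A(X-x)\text{ and meets every edge of }G_{x'}.\tag{1}$$

Call $x$, and its block $X$, *special* if $\tau(G_x)\ge3$. In that case (1) gives $a(X-x)=0$ and $G_{x'}=\emptyset$ for $x'\in X-x$. So $x$ is the only special vertex of $X$, and $N\cap X\subseteq\{x\}$. The other blocks are *ordinary*. Define

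* $X'=X-x$ and $n_X=1$ if $X$ has special vertex $x$;
* $X'=X$ and $n_X=|N\cap X|$ if $X$ is ordinary.

Put $R'=\bigcup_X X'$ and
$$D_X=|X'|-n_X\ge0,\qquad D=\sum_XD_X,\qquad\theta_X=\frac{2-D_X}{3}.$$
Then $d\le\sum_Xn_X=|R'|-D$. Also $\theta_X=\frac13$ for special $X$, and $\theta_X=\frac13(n_X-1)$ for ordinary $X$.

A pair $P\subset R'$ is *heavy* if $a(P)\ge5$. It is *thick* if it is heavy, or if $a(P)=4$ and $P$ meets only ordinary blocks. A triple in $R'$ is *full* if it is an edge or contains a thick pair. Otherwise it is *empty*.

To contradict $(*)$, we *realise* disjoint subsets of $R$ as disjoint edges, one after another, using the following rules.

* A vertex $x\in N$ gives the edge $uvx$.
* A special vertex gives an edge with two vertices in $U$, avoiding any two prescribed vertices of $U$.
* A thick pair or a full triple gives an edge with at most one vertex in $U$, avoiding any three prescribed vertices of $U$.
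* A heavy pair gives such an edge avoiding any four prescribed vertices of $U$.

We always list the sets in the order in which they are realised.

### 2.3. Charges

For a pair $P\subset R'$, put
$$w(P)=\begin{cases}\frac13\,(2a(P)+2-D)&\text{if $P$ is thick,}\\ a(P)&\text{otherwise.}\end{cases}$$
We claim that
$$|H|\le\sum_{x\text{ special}}\deg x+\#\{\text{full triples}\}+\sum_{P\subset R'}w(P)+\sum_{x\in R'}|G_x|.\tag{2}$$
For a thick pair $P$, let $\mu(P)$ be the number of non-edges $P+z$ with $z\in R'\setminus P$. Since $a(P)+|R'|-2-\mu(P)\le d$, we have $\mu(P)\ge a(P)-2+D$. Hence $a(P)-\frac13\mu(P)\le w(P)$. The number of full non-edges is at least $\frac13\sum_{P\text{ thick}}\mu(P)$. Now (2) follows by sorting the edges without a special vertex according to their number of vertices in $R'$.

We distribute an upper bound for (2) as *charges* on sets of one, two or three blocks. Some charges may be negative.

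**Special vertices.** Let $x\in X$ be special. By Lemma 4,
$$\deg x\le\tfrac32\Big(1+\sum_{Y\ne X}1\Big)\Big(3+\sum_{Y\ne X}(n_Y+1)\Big).$$
Expanding this product, we charge $\frac92$ to $\{X\}$, then $3n_Y+\frac{15}2$ to each $\{X,Y\}$, and $\frac32(n_Y+n_Z+2)$ to each $\{X,Y,Z\}$.

**Full triples.** Each full triple charges $1$ to the set of blocks that it meets.

**Pairs meeting two blocks.** Call a pair $P\in X'\times Y'$, where $X\ne Y$, a *cell*. It charges to $\{X,Y\}$ its *weight*
$$\omega(P)=\begin{cases}\frac13\,(10-D_X-D_Y)&\text{if $P$ is thick,}\\ a(P)&\text{otherwise.}\end{cases}$$
A heavy cell also charges $\theta_Z$ to each $\{X,Y,Z\}$. These charges total at least $w(P)$. For heavy cells this follows from $a(P)\le s+2$ (Lemma 4), and for other cells it is immediate. Let $p_{XY}$ be the number of heavy cells in $X'\times Y'$.

**The remaining terms.** These vanish for special blocks. For an ordinary block $X$ they sum to $\sum_{x\in X}c_x$, where $c_x=w(X-x)+|G_x|$.

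Say that $x$ has *type $\alpha$* if $X-x$ is thick. Then $G_x=\emptyset$ by (1), so $x\notin N$ and $D_X\ge1$. Lemma 4 gives $a(X-x)\le s+1$, whence
$$c_x\le\tfrac13(6-D_X)+\sum_{Y\ne X}\theta_Y<2+\sum_{Y\ne X}\theta_Y.\tag{3}$$

Suppose that $x$ is not of type $\alpha$ and $c_x>3$. Then $|G_x|\ge3$ by (1), and $G_x$ has maximum degree at most $s+1$ by Lemma 4. There are two possibilities.

* *Type $\beta$:* $G_x$ is a star. Then $a(X-x)\le1$ and $c_x\le3+(s-1)$.
* *Type $\gamma$:* $\tau(G_x)=2$. Then $a(X-x)=0$ and $4\le c_x=|G_x|\le4+2(s-1)$.

If $x$ has type $\gamma$, then $G_x$ contains two disjoint edges. By (1), each other graph $G_{x'}$ of the block lies in the 4-cycle between those edges. It is not the whole cycle, as that would force $|G_x|=2$. So the block has no other vertex of type $\beta$ or $\gamma$.

Let $\alpha$ and $\beta$ also denote the numbers of vertices of these types in $X$. Put
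$$\kappa_{XY}=\begin{cases}\beta+\alpha\theta_Y&\text{if $X$ has no vertex of type }\gamma,\\ 2+\alpha\theta_Y&\text{if it has one and }\alpha\ge1,\\ 3&\text{if it has one and }\alpha=0.\end{cases}$$
The bounds above give
$$\sum_{x\in X}c_x\le9+\sum_{Y\ne X}\kappa_{XY},\tag{4}$$
where the last case uses $s\ge2$. We charge $9$ to $\{X\}$ and $\kappa_{XY}$ to each $\{X,Y\}$.

An ordinary block now has total charge $10$, and a special block has total charge $\frac92$. We have
$$10s+36\binom s2+27\binom s3=\binom{3s+2}{3}.$$
It therefore suffices to show that every pair of blocks has charge at most $36$, and every triple of blocks has charge at most $27$.

### 2.4. Two ordinary blocks

Let $X,Y$ be ordinary. A *diagonal* is a set of three disjoint cells of $X\times Y$. Partition $X\times Y$ into three diagonals.

**Each diagonal has weight at most $6$.** By $(*)$, its three sets $A(P)$ have no system of distinct representatives. By Hall's theorem, one of the following holds.

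* Their union has size at most $2$. Then the weight is at most $6$.
* Two of them have union of size at most $1$. Then the weight is at most $2+\frac{10}3$.
* One of them is empty. The other two cells have weight at most $3$ each, unless one is thick and $n_X=n_Y=3$. In that case the second has $a(P)\le2$, since otherwise we could realise a vertex of the third cell, then $P$, then the thick cell. The weight is then at most $2+\frac{10}3$.

For a diagonal $\pi$ put $\delta_\pi=6-\sum_{P\in\pi}\omega(P)\ge0$, and let $\delta=\sum_\pi\delta_\pi$. Let $\varepsilon_X$ be the number of empty triples with one vertex in $X$ and two in $Y$, and define $\varepsilon_Y$ symmetrically. The charge of $\{X,Y\}$ is
$$(18-\varepsilon_X-\varepsilon_Y)+(18-\delta)+\kappa_{XY}+\kappa_{YX}.$$
By symmetry, the next lemma shows that this is at most $36$.

**Lemma 5.** $\kappa_{XY}\le L:=\varepsilon_X+\delta/2$.

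*Proof.* The following observation is immediate from $(*)$.

**(O)** Let $x\in X$ and let $P\in X\times Y$ avoid $x$. If some edge of $G_x$ misses some vertex of $A(P)$, then $(X\cup Y)\setminus(P+x)$ is empty.

*(i) If some $x\in X$ has type $\gamma$, then $L\ge3$.* By (O), the cells avoiding $x$ with $a(P)\ge1$ give distinct empty triples. A diagonal with no such cell has $\delta_\pi\ge\frac83$. So each diagonal contributes at least $1$ to $L$.

*(ii) $L\ge\frac32\beta-\frac12$.* Consider the incidences $(x,P)$ in which $x\in X$ has type $\beta$, the cell $P$ avoids $x$, and $a(P)\ge2$. By (O), each gives an empty triple, and each triple arises at most twice. So a diagonal $\pi$ contributes to $L$ at least $\delta_\pi/2$ plus half its number of incidences.

* If at least two cells of $\pi$ have $a(P)\ge2$, this is at least $\beta/2$.
* If exactly one does, then $\delta_\pi\ge\frac23$, and the contribution is at least $\frac{\beta-1}2+\frac13$.
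* If none does, then $\delta_\pi\ge3\ge\beta$.

Summing proves (ii). Since $L\ge0$, it also follows that $L\ge\beta$.

*(iii) $L\ge\alpha n_Y$.* If $x\in X$ has type $\alpha$ and $y\in N\cap Y$, then $(Y-y)+x$ is empty. Otherwise we could realise $y$, this triple, and $X-x$.

If $\alpha\theta_Y\le0$, the lemma follows from (i) and (ii). Otherwise $\alpha\ge1$, $n_Y\ge2$, and $\kappa_{XY}\le2+\alpha(n_Y-1)/3$. This is at most $\alpha n_Y$ unless $(\alpha,n_Y)=(1,2)$.

In that last case, if $\kappa_{XY}\le\frac43$ then (iii) suffices. If not, then $\kappa_{XY}=\frac73$, and $X$ has a vertex of type $\gamma$ or two vertices of type $\beta$. Then (i) or (ii) gives $L\ge\frac52$. ∎

### 2.5. Two blocks, at least one special

Let $X$ have special vertex $x$, and let $Y$ be any other block.

**(S1)** Two disjoint cells of $X'\times Y'$ cannot be extended to edges by distinct vertices of $U$, since $x$ could then be realised. So their weights sum to at most $4$, and all cells together have weight at most $4|Y'|$. Also the heavy cells pairwise intersect, so $p_{XY}\le3$.

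**(S2)** If $Y$ is special or $n_Y\ge2$, then $p_{XY}=0$. Indeed, given a heavy cell $P$, some $y\in Y\setminus P$ is special or lies in $N$. We could then realise $y$, $x$ and $P$.

If $Y$ is special, the charge of $\{X,Y\}$ is at most $21+8+4=33$.

Let $Y$ be ordinary, and let $f\le9$ be the number of full triples charged to $\{X,Y\}$. Since $\kappa_{YX}\le3$, the charge is at most
$$3n_Y+\tfrac{15}2+12+3+f.$$
This is less than $36$ if $n_Y\le1$.

Suppose $n_Y\ge2$. Every edge inside $X'\cup Y$ contains each $y\in N\cap Y$, since otherwise we could realise $y$ and $x$ disjointly from it. By (S2), every thick pair in $X'\cup Y$ has the form $Y-y'$ with $y'\notin N$, so it also contains $N\cap Y$. Hence $f\le2$, and the charge is again less than $36$.

### 2.6. Three blocks

Let $f$ be the number of full triples in $X'\times Y'\times Z'$. The charge of $\{X,Y,Z\}$ is
$$f+\theta_Zp_{XY}+\theta_Yp_{XZ}+\theta_Xp_{YZ}$$
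plus the contributions of the special vertices. Here all triples are taken from $X'\times Y'\times Z'$. A triple lies *over* a cell if it contains that cell.

**No special block.** Put $\varepsilon=27-f$ and partition $X\times Y$ into three diagonals. By $(*)$, a diagonal has at most two heavy cells. It has at most one if $n_X=3$ or $n_Y=3$.

Let $\{P_1,P_2,P_3\}$ be a diagonal with $P_1$ heavy, and let $Z=\{z_1,z_2,z_3\}$ with $z_1\in N$. The triples $P_2+z_2$ and $P_3+z_3$ are not both full, since otherwise we could realise $z_1$, these two triples, and $P_1$. Varying the labels, we find at least two empty triples over this diagonal, and at least three if $n_Z=3$. Therefore
$$(n_Z-1)p_{XY}\le\begin{cases}\varepsilon&\text{if }n_Z\le2,\\ \frac43\varepsilon&\text{if }n_Z=3,\end{cases}$$
and these bounds may be halved if $n_X=3$ or $n_Y=3$.

Add the three symmetric inequalities. If none of $n_X,n_Y,n_Z$ equals $3$, the sum is at most $3\varepsilon$. Otherwise it is at most $(\frac43+\frac23+\frac23)\varepsilon\le3\varepsilon$. So the charge is at most $f+\varepsilon=27$.

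**One special block.** Let $x\in X$ be special and assume $n_Y\le n_Z$. By (S2), $\theta_Yp_{XZ}\le0$. So the charge is at most $Q_1+Q_2$, where
$$Q_1=\tfrac32(n_Y+n_Z+2)+\tfrac13(n_Z-1)p_{XY},\qquad Q_2=f+\tfrac13p_{YZ}.$$
We have $p_{XY}\le3$, and $p_{XY}=0$ if $n_Y\ge2$. Thus $Q_1\le9$ if $n_Z\le2$, and $Q_1\le12$ if $n_Z=3$.

Partition $Y\times Z$ into three diagonals. Six triples lie over each diagonal $\{P_1,P_2,P_3\}$. If $P_1$ is heavy, there are no disjoint full triples over $P_2$ and $P_3$, since we could realise them, then $x$, then $P_1$. Such a diagonal contributes at most $4+1=5$ to $Q_2$. Hence $Q_2\le18$, which settles the case $n_Z\le2$.

Let $n_Z=3$. By $(*)$, each diagonal has at most one thick cell, so we may assume that $P_2$ and $P_3$ are not thick. Suppose there are disjoint full triples over $P_2$ and $P_3$. By (S2), each is an edge or contains a heavy cell of $X'\times Y$. By (S1), at least one is an edge. Take that edge, and then realise the vertex of $P_1\cap Z$, the vertex $x$, and the other edge or heavy cell. This contradicts $(*)$. So every diagonal contributes at most $5$, and $Q_1+Q_2\le12+15=27$.

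**Two special blocks $X,Y$.** The charge is $3n_Z+9+f+\frac13(p_{XZ}+p_{YZ})$. If $n_Z\le1$, this is at most $12+12+2=26$.

If $n_Z\ge2$, then by (S2) there are no thick cells, so all full triples are edges. Fix $z\in N\cap Z$. No two disjoint full triples avoid $z$, since we could also realise $z$ and a special vertex. So at least four of the eight triples avoiding $z$ are empty. The charge is at most $18+8=26$.

**Three special blocks.** By (S2), the charge is at most $18+8=26$.

This proves $|H|\le\binom{3s+2}{3}$.

### 2.7. Equality

Suppose $|H|=\binom{3s+2}{3}$. Then there is no special block, and (2), (4) and Lemma 5 all hold with equality. Since (3) is strict, no vertex has type $\alpha$. Equality in (2) forces every full non-edge to contain three thick pairs. Hence every full triple inside the union of two blocks is an edge.

*No vertex has type $\beta$.* Otherwise, equality in Lemma 5 and the proof of (ii) force $\beta=1$, $\varepsilon_X=0$, and a cell of weight $\frac{10}3$ in each diagonal. Such a cell is thick and has $n_X=3$. Then (O) gives $\varepsilon_X>0$, a contradiction.

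*No vertex has type $\gamma$.* Suppose $x\in X$ does. Equality in (4) gives $s=2$. Let $Y$ be the other block. Equality in (i) has three consequences:

* $\delta=0$;
* each diagonal has exactly one cell of positive weight avoiding $x$;
* all empty triples counted by $\varepsilon_X$ avoid $x$.

The first two give $a(xy)\ge3$ for all $y\in Y$. If $Y$ has a vertex of type $\gamma$, call it $y$. Otherwise $\kappa_{YX}=0$, so $\varepsilon_Y=0$, and we take any $y\in Y$. In both cases all four triples of $X\cup Y$ through $xy$ are full, and hence are edges. So $xy$ has codegree at least $7>3s$, a contradiction.

It follows that $c_x=3$ for all $x\in R$, and $\varepsilon_X=\varepsilon_Y=\delta=0$ for every two blocks. Each $G_x$ is nonempty, since otherwise $X-x$ would have codegree $3+(3s-2)>3s$.

By (O), if a cell $P\in X\times Y$ avoids $x\in X\cup Y$, then every edge of $G_x$ contains $A(P)$. Thus $a(P)\le2$ for all cells. Now $\delta=0$ gives $a(P)=2$, and so $G_x=\{A(P)\}$. Any two vertices of $X\cup Y$ are avoided by a common cell. Therefore all the graphs $G_x$ consist of one and the same pair $g$. Together with (1), this shows that every edge lies in the $(3s+2)$-set $R\cup g$. ∎

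## 3. Proof of Theorem 2

### 3.1. Weighted hypergraphs

We give the vertices positive integer weights, equal to $1$ unless stated otherwise. A *weighted $k$-graph* has all edges of total weight $k$.

Replace each vertex of weight $w$ by $2w-1$ points. Replace each edge by all sets obtained by choosing, for each of its vertices, a set of $w$ of the corresponding points. The result is a $k$-graph with the same matching number and at least as many edges. To make a vertex of weight $w$ unusable, one must delete $w$ of its points. So it suffices to construct a large weighted $k$-graph with $\nu=s$ in which every set of weight less than $k$ is avoided by $s$ disjoint edges.

Call a weighted $b$-graph *tight* if it is intersecting and every set of weight less than $b$ misses one of its edges. The substitution above and the tight families below are variants of standard constructions; compare [EL] and [FWYZ, Lemma 2.1].

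Put $h=\lceil\log_2k\rceil$ and $b=2a(2h+1)$. Then
$$k\ge5a+2b.\tag{5}$$
Fix distinct $h$-subsets $C_1,\dots,C_a$ of $[2h]$. Fix also a set $K$ of $k-1$ vertices, called *tokens*.

### 3.2. A module

**Lemma 6.** *For every $n\ge1$ there is a weighted $k$-graph on $W\sqcup K$ that is a union of $2n$ intersecting families, together with disjoint sets $Y_1,\dots,Y_a\subset W$, each consisting of $an$ vertices of weight $1$, such that:*

* **(M1)** *If $T\subset W$ has weight $t<k$ and $K_0\subseteq K$ has size $t$, then $(W\setminus T)\cup K_0$ contains $2n$ disjoint edges.*
* **(M2)** *Every matching of size $2n$ uses at least $a$ tokens or covers some $Y_p$.*

*Proof.* Let $J_0,\dots,J_n$ be disjoint copies of $[2h]$ whose vertices have weight $2a$. For each $i\in[n]$ take the following new vertices:

* an $a\times a$ array;
* vertices $y_i,z_i,\ell_i$ of weight $a$, and a vertex $q_i$ of weight $k-2a$;
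* a set $B_i$ of size $2(k-a)-b-1$;
* sets $Z_i\subset Z_i^+$ of sizes $k-1$ and $k+a-1$.

Let $Y_p$ be the union of the $p$-th rows of the $n$ arrays.

We build a tight family $G_i$ in three steps.

First, let $\Gamma_i$ consist of each row of the $i$-th array together with $y_i$, each column together with $z_i$, and $\{y_i,z_i\}$. This is a tight weighted $2a$-graph. Indeed, it is intersecting, and a cover contains $y_i$ or $z_i$. A cover containing only one of them must meet all rows or all columns.

Second, let $\Gamma_i'$ consist of the $(2h+1)$-subsets of $J_{i-1}\cup J_i$, and the unions of a $2h$-subset of $J_{i-1}\cup J_i$ with an edge of $\Gamma_i$. Regard $\Gamma_i$ and these $4h$ vertices as $4h+1$ items. An edge uses a majority of the items, and disabling an item costs weight $2a$. So $\Gamma_i'$ is a tight weighted $b$-graph.

Third, put
$$G_i=\binom{B_i}{k-a}\cup\Big\{g\cup B:\ g\in\Gamma_i',\ B\in\binom{B_i}{k-a-b}\Big\}.$$
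This is intersecting. Suppose a set of weight less than $k-a$ meets all edges of the first kind. Then it contains at least $k-a-b$ vertices of $B_i$, so it misses an edge of $\Gamma_i'$. It also misses at least $k-a-b$ vertices of $B_i$. Thus $G_i$ is a tight weighted $(k-a)$-graph.

An edge of $G_i$ has *phase $p$* if it consists of row $p$, the vertex $y_i$, the copy of $C_p$ in $J_i$, the copy of $[2h]\setminus C_p$ in $J_{i-1}$, and any $k-a-b$ vertices of $B_i$.

The module is the union of the families $\mathcal A_i,\mathcal B_i$ for $i\in[n]$. The edges of $\mathcal A_i$ are:

1. $g+\ell_i$, where $g\in G_i$ has a phase;
2. $g\cup Z$, where $g\in G_i$ and $Z\in\binom{Z_i}{a}$;
3. $Z+\ell_i$, where $Z\in\binom{Z_i}{k-a}$.

The edges of $\mathcal B_i$ are:

1. the $k$-subsets of $Z_i^+$;
2. $(Z\cup K')+q_i$, where $Z\in\binom{Z_i^+}{a}$ and $K'\in\binom Ka$;
3. $Z\cup K'$, where $Z\in\binom{Z_i^+}{a}$ and $K'\in\binom K{k-a}$.

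All edges have weight $k$. Each family is intersecting, by the intersecting property of $G_i$ and the sizes of $Z_i$, $Z_i^+$ and $K$. Edges of kind 1 are called *normal*.

*Proof of (M2).* A matching of size $2n$ uses every family. If it uses fewer than $a$ tokens, its edges from the $\mathcal B_i$ are normal. These leave only $a-1$ vertices in each $Z_i^+$, so its edges from the $\mathcal A_i$ are normal too. Disjointness in $J_i$ forces consecutive phases to agree. Hence the matching covers some $Y_p$.

*Proof of (M1).* Let $t_2$ be the weight of $T$ in $\bigcup_iZ_i^+$, let $t_3$ be its weight on the vertices $q_i$, and put $t_1=t-t_2-t_3$. The *core* of an edge of $\mathcal A_i$ is its part outside $Z_i$.

We first choose disjoint cores avoiding $T$, one for each $i$. At most $t_1/a$ of them will be non-normal, and a core $\{\ell_i\}$ will be used only if $t_1\ge k-a$.

*Case 1: $|T\cap B_i|<k-a-b$ for all $i$.* Each $i$ then has a *private* core, namely a $(k-a)$-subset of $B_i\setminus T$. Call $(i,p)$ *blocked* if $T$ meets every normal edge of $\mathcal A_i$ of phase $p$. This requires $T$ to meet the common part of these edges outside $B_i$. For fixed $p$, these parts are disjoint for different $i$. So an array vertex blocks at most one pair, and a vertex of weight $a$ or $2a$ blocks at most $a$ pairs. Hence some $p$ has at most $t_1/a$ blocked indices. Use private cores at these indices and normal edges of phase $p$ elsewhere.

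*Case 2: $|T\cap B_j|\ge k-a-b$ for some $j$.* Then $T\setminus B_j$ has weight less than $a+b\le k-a-b$. So every $i\ne j$ has a private core. As before, some $p$ has at most $(a+b)/a$ blocked indices $i\ne j$. Use private cores at these indices and at $j\pm1$, where these exist. Use normal edges of phase $p$ at all other $i\ne j$.

At $j$, use an edge of $G_j$ avoiding $T$ if there is one. Otherwise $T$ has weight at least $k-a$ on the vertices of $G_j$. Then $t_1\ge k-a$ and $\ell_j\notin T$, and we use $\{\ell_j\}$. By (5), the number of non-normal cores is at most
$$3+\frac{a+b}{a}\le\frac{k-a-b}{a}\le\frac{t_1}{a}.$$

In both cases, each non-normal core needs at most $t_1$ vertices of $Z_i$ to become an edge. They are available, since $|Z_i\setminus T|\ge k-1-t_2\ge t_1$.

It remains to choose edges from the $\mathcal B_i$. At most $t_1+t_2\le k-1$ vertices of each $Z_i^+$ are used or deleted, so at least $a$ remain. A normal edge is available unless the edge from $\mathcal A_i$ is non-normal or $|T\cap Z_i^+|\ge a$. So the number $e$ of exceptional indices is at most $(t_1+t_2)/a$.

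If $t_3=0$, use edges of kind 2 at these indices. They need $ea\le t$ tokens. If $t_3>0$ and $e>0$, then $a\le t_1+t_2<2a$. Hence $e=1$ and $t\ge k-a$, and we use an edge of kind 3. ∎

### 3.3. The construction

Write $k=ra+c$ with $a\le c<2a$, so that $2r+1\le2k/a$. Suppose first that $s\ge2r+1$. Put
$$n=\Big\lfloor\frac{s}{2r+1}\Big\rfloor\ge\frac{as}{4k},\qquad n_0=s-2rn\ge n.$$

Take $r$ copies of the module that share only the token set $K$. Take new disjoint $k$-sets $E_1,\dots,E_{n_0}$ and add the families $\binom{E_i\cup K}{k}$. So far we have $s$ intersecting families.

Let $S$ consist of exactly $c$ vertices from each $E_i$. Finally, add all *transversal edges*. Such an edge consists of any $c$ vertices of $S$ and one vertex from each of the $ra$ sets $Y_p$ of the $r$ modules.

*Every set $T$ of weight less than $k$ is avoided by $s$ disjoint edges.* Distribute $K\setminus T$ so that each module and each $E_i$ receives as many tokens as the weight of $T$ on its own vertices. Then apply (M1) in each module, and replace the deleted vertices of each $E_i$ by its tokens.

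*The matching number is at most $s$.* Consider a matching with $j$ transversal edges that leaves $e$ of the $s$ intersecting families unused. Its size is $s-e+j$, so we may assume $j\ge1$. A transversal edge meets every $Y_p$. By (M2), each module whose families are all used therefore takes at least $a$ tokens.

The transversal edges also use $jc$ vertices of $S$. Each of these that lies in a set $E_i$ whose family is used requires one further token. An unused family saves at most $c$ tokens in this count. Therefore
$$k-1\ge ra+jc-ec=k+(j-1-e)c.$$
So $e\ge j$, as required.

*The number of edges.* Since $a^c\le2^{2ah}\le2^k$, the number of transversal edges is
$$(an)^{ra}\binom{cn_0}{c}\ge a^{k-c}n^k\ge\Big(\frac{a^2s}{8k}\Big)^k.$$

If $s<2r+1$, the claimed lower bound is at most $(a/4)^k\le k!$. It then follows by taking $s$ disjoint copies of the Erdős–Lovász example, which shows that $m(k,1)\ge k!$ [EL].

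Finally, $a^2>44k$ for $k\ge2^{21}$, while
$$\binom{ks+k-1}{k}\le\big(\mathrm e\,(s+1)\big)^k<(5.5\,s)^k.$$
This proves Theorem 2. ∎

## 4. Proof of Theorem 3

We use the following theorem of Frankl [F3]. For each $k\ge2$ there is $\eta>0$ such that, if $s>k$ and $k(s+1)\le n<(k+\eta)(s+1)$, then every $n$-vertex $k$-graph with $\nu\le s$ has at most $\binom{ks+k-1}{k}$ edges.

Let $\nu(H)=s$ and $\tau(H)=ks$. Fix a maximum matching with vertex set $R$. For $1\le j\le k$, delete the vertices of any $s-j$ of its edges. The remaining $k$-graph $H'$ has $\nu(H')=j$ and $\tau(H')\ge kj$. After any $k-1$ further deletions its covering number still exceeds $k(j-1)$, so its matching number is still $j$. Thus $H'$ is $(k-1)$-resilient, and Lovász's bound gives $|H'|\le k^{2k}$. Consequently, at most $k^{2k}$ edges of $H$ have any given intersection with $R$.

Order the vertices outside $R$ as $u_1,u_2,\dots$, and apply the usual shifts among these vertices until the family is stable. Shifting does not increase the matching number [F1]. These shifts also preserve the number of edges with each given intersection with $R$.

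If an edge of the shifted family contains $u_t$, then $u_t$ can be replaced by any earlier $u_i$ not in that edge. This gives at least $t-k+1$ edges with the same intersection with $R$. Hence $t<k^{2k}+k$. The shifted family therefore lies on $n=k(s+1)+k^{2k}$ vertices, and Frankl's theorem applies once $s$ is large. ∎
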